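\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Rigorous bounds on the percolation thresholds of Li$_{1-x}$H$_x$IO$_3$ mixed crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limits of the Li$_{1-x}$H$_x$IO$_3$ solid solution have been attributed to the percolation of lithium vacancies and of bifurcated hydrogen bonds, with thresholds estimated by simulation. Here both thresholds are bounded rigorously. The vacancy threshold, which is the site threshold of the simple hexagonal lattice, satisfies $0.22<x_{\rm Li}<0.364$. A three-dimensional network of bifurcated bonds with the symmetry of iodic acid is shown to be the Laves graph, and its threshold satisfies $0.28<x_{\rm H}<1/2$.
\end{abstract}

\maketitle

Lithium iodate and iodic acid form a solid solution Li$_{1-x}$H$_x$IO$_3$ over a limited range of compositions, reported as $0.22<x<0.36$ \cite{Ricci}. Martins, Plascak and Pimenta \cite{MPP} associated the ends of this range with two percolation transitions. The lithium vacancies percolate at a concentration $x_{\rm Li}$, and the bifurcated hydrogen bonds at a concentration $x_{\rm H}$. Their simulations, on at most 8000 sites and without extrapolation, gave $x_{\rm Li}\approx0.26$ and $x_{\rm H}\approx0.33$. The first estimate has since been refined to $0.26240(5)$ \cite{Schrenk}. I know of no later study of the second.

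Much less has been proved. Counting nonreversing walks gives $x_{\rm Li}\ge1/7$ and $x_{\rm H}\ge1/4$. The theorem of Campanino and Russo on the cubic lattice \cite{CR} implies $x_{\rm Li}<1/2$. The best upper bound I could extract from the literature is $x_{\rm Li}\le0.444$. It follows by projecting \cite{BS} onto the matching lattice of the square lattice and using the bound $0.556$ of Ref.~\cite{BE}. This work establishes the following result for the infinite crystal.

\medskip\noindent
{\bf Theorem.} {\it For the two lattices defined below,}
\begin{equation}
0.22<x_{\rm Li}<0.364,\qquad 0.28<x_{\rm H}<1/2 .
\label{main}
\end{equation}

The upper bounds come from growing a three-dimensional cluster and watching its projection on a plane, as in Refs.~\cite{CR,YW,GPS}. Gomes, Pereira and Sanchis \cite{GPS} also use steps along the projection axis, which they share out among the neighbors to keep the trials independent. Here all neighbors use all of these steps, and the resulting dependence is controlled. The lower bounds refine the counting of walks with finite memory \cite{FS} by including the probability that a walk has no shortcut. No simulation is used, and every number in the proofs is an evaluation of a formula given in the text.

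We begin with the lattices. The lithium sites form the simple hexagonal lattice $\mathbb T\times\mathbb Z$, where $\mathbb T$ is the triangular lattice. Each site has six horizontal and two vertical neighbors, and is vacant independently with probability $p$. The threshold for an infinite cluster of vacancies is $x_{\rm Li}$. Throughout, $q=1-p$.

Iodic acid has space group $P2_12_12_1$ and four molecules per cell \cite{Rogers}. No nontrivial operation of this group has a fixed point, so the iodates can be indexed by the group elements. In the model of Ref.~\cite{MPP} each proton is present independently with probability $p$, and then joins its own iodate to two others. By symmetry, the proton of $g$ joins $g$, $ga$ and $gb$, for two fixed operations $a$ and $b$. I take the fully bonded network to be three-dimensional, meaning that its components are not confined to slabs. Its threshold is $x_{\rm H}$. No further crystallographic information is needed, as we now show.

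The Laves graph \cite{Coxeter,Sunada} has vertices with labels $0,1,2,3$. Starting from label 0 at the origin, each vertex with label $i$ is joined to one with label $j\ne i$ by the vector $d_{ij}=-d_{ji}$, where
\begin{gather*}
d_{01}=(1,-1,0),\quad d_{02}=(-1,0,1),\quad d_{03}=(0,1,-1),\\
d_{12}=(0,-1,-1),\quad d_{13}=(1,0,1),\quad d_{23}=(-1,-1,0).
\end{gather*}
The label sequences $0120$, $0230$ and $0310$ give the independent displacements $t_1=(2,-2,-2)$, $t_2=(-2,-2,2)$ and $t_3=(-2,2,-2)$. A walk is therefore closed exactly when it uses each step $i\to j$ as often as $j\to i$. In particular the graph is bipartite. Its shortest cycles have ten edges \cite{Coxeter}.

\medskip\noindent
{\bf Lemma 1.} {\it Each component of the proton--iodate network is the Laves graph, with protons and iodates as its two sublattices.}

\smallskip\noindent
{\it Proof.} Suppose the linear parts of $a$ and $b$ lie in $\{1,R\}$ for a single half turn $R$. The group they generate is then generated by two translations, or by a screw $c$ and a translation $\tau$. In the second case its translations are generated by $\tau$, $R\tau$ and $c^2$, and $\tau+R\tau$ is parallel to $c^2$. In both cases the components lie in slabs.

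Hence $a$ and $b$ are screws along different axes, which we call $x$ and $y$:
\[
a(x,y,z)=(x+s,\;c_1-y,\;c_2-z),\qquad b(x,y,z)=(c_3-x,\;y+s',\;c_4-z).
\]
Since $a$, $b$ and $ab$ have no fixed points, $s$, $s'$ and $c_2-c_4$ are nonzero. After rescaling and shifting each coordinate, $a=(x-2,-1-y,1-z)$ and $b=(1-x,y+2,-1-z)$.

The linear parts of these maps act on the $d_{ij}$ by the label permutations $(03)(12)$ and $(02)(13)$. Also $a(0)=d_{02}+d_{23}$ and $b(0)=d_{03}+d_{32}$. Thus both maps preserve the Laves graph and its sublattices. For $g$ in the group they generate, send the proton $g$ to $g(0)$ and the iodate $g$ to $g(d_{01})$. This map is injective because the action is free. It preserves incidence because $a(d_{01})=d_{02}$ and $b(d_{01})=d_{03}$. Both graphs are connected and have degree three, so it is an isomorphism. $\square$
\medskip

Call two protons adjacent if they share an iodate. Then $x_{\rm H}$ is the site threshold of the resulting six-coordinated lattice, known in magnetism as the trillium lattice \cite{HK}.

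Both upper bounds use a growth process on $\mathbb T$. Initially the origin is black and three consecutive neighbors of it are white. At each stage we treat the oldest untreated black site $v$, breaking ties by a fixed order, and color all its uncolored neighbors black or white. These are among three consecutive {\it forward} neighbors, because the site that colored $v$ and their two common neighbors are already colored. The next lemma is an adaptive form of the comparison of McDiarmid and Kuulasmaa \cite{McD,Kuu}.

\medskip\noindent
{\bf Lemma 2.} {\it Let $t<1/2$. Suppose that at every stage, given the previous colors, any $k$ of the sites being colored are all white with probability at most $t^k$. Then with positive probability the process never stops.}

\smallskip\noindent
{\it Proof.} Halt the process if a black site appears at distance $n$. Complete the current coloring independently, with probability $t$ for white. Let $h$ be the probability that some untreated black site is then joined to distance $n$ by a black path whose other sites are presently uncolored.

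Let $U$ be the set about to be colored, and fix the completion outside $U$. Let $U'\subset U$ consist of the sites that, if black, would have such a path using no other site of $U$. Both before and after the stage, the event defining $h$ occurs exactly when another untreated black site has such a path avoiding $U$, or some site of $U'$ is black. By the hypothesis, the mean of $h$ does not decrease.

The process thus reaches distance $n$ with probability at least the initial value of $h$. That value is bounded below uniformly in $n$, since $1-t$ exceeds the site threshold $1/2$ of $\mathbb T$ \cite{Kesten}. $\square$
\medskip

We turn to the lithium lattice and prove first that $x_{\rm Li}<0.364$. Each black site $v$ will carry a set $I_v$ of $L_v\in\{1,\dots,5\}$ heights, at which the column over $v$ has vacancies connected to the origin. In the column over an uncolored neighbor, inspect the heights in $I_v$. Continue upward from the highest of them, and downward from the lowest, for as long as vacancies are found. All vacancies found in this way are connected to the origin. The column has not been inspected before, so their number has generating function
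\[
q+ps\Big(\frac q{1-ps}\Big)^2\quad(L_v=1),\qquad
(q+ps)^{L_v-2}\Big(\frac q{1-ps}\Big)^2\quad(L_v\ge2).
\]
Let $Y$ be this number truncated at 5, and let $F_L$ be its distribution function when $L_v=L$. The counts in the three forward columns are correlated through $L_v$. The correlation can be removed by discarding vacancies.

\medskip\noindent
{\bf Lemma 3.} {\it Let $L$ have law $\mu$. Given $L$, let $Y_1,Y_2,Y_3\in\{0,\dots,5\}$ be independent with distribution function $F_L>0$. Suppose that $r_j(L)=F_L(j-1)/F_L(j)$ decreases with $L$ for $j=1,\dots,5$. Then $(Y_1,Y_2,Y_3)$ stochastically dominates three independent variables with distribution function}
\[
N(j)=\Big[\sum_L\mu_LF_L(j)^3\Big]^{1/3}.
\]

\noindent
{\it Proof.} Consider first three bits that, given a random number $r$, vanish independently with probability $r$. In terms of $s=r^3$, the probabilities of at most zero, one and two nonzero bits are $s$, $3s^{2/3}-2s$ and $1-(1-s^{1/3})^3$. These functions are concave. By Jensen's inequality and exchangeability, the bits dominate independent bits that vanish with probability $\langle r^3\rangle^{1/3}$.

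Now represent $Y_i$ as the largest $j$ with $\xi_{ij}=1$, or 0 if there is none, where the bits $\xi_{ij}$ are independent given $L$ and vanish with probability $r_j(L)$. Let $\pi_j$ be the law proportional to $\mu_LF_L(j)^3$, so that $\pi_5=\mu$. We lower the bits in the order $j=5,\dots,1$.

Suppose that, given the bits already produced, the law of $L$ dominates $\pi_j$. Since all the $r$'s decrease with $L$, we may lower $L$ and the remaining bits so that this law equals $\pi_j$. Then $\langle r_j^3\rangle=N(j-1)^3/N(j)^3$. Using only the three bits of level $j$ and extra randomness, lower them to independent bits that vanish with probability $N(j-1)/N(j)$.

If $m$ of the three were nonzero before this last operation, the conditional law of $L$ is proportional to $\pi_{j-1}(L)\,[1/r_j(L)-1]^m$. This law dominates $\pi_{j-1}$, and so does any mixture of such laws. The induction therefore continues. The bits produced are all independent, and the three maxima they define have distribution function $N$. $\square$
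\medskip

Take $p=0.364$ and $\mu=(0.395,\,0.295,\,0.17,\,0.08,\,0.06)$, and put $M(j)=\frac12(1+\mu_1+\dots+\mu_j)$. The values are
\[
\begin{array}{c|ccccc}
j&0&1&2&3&4\\ \hline
F_1&0.63600&0.78324&0.89042&0.94895&0.97735\\
F_2&0.40450&0.69897&0.85975&0.93778&0.97329\\
F_3&0.25726&0.59178&0.80123&0.90938&0.96037\\
F_4&0.16362&0.47002&0.72499&0.87001&0.94181\\
F_5&0.10406&0.35849&0.63218&0.81722&0.91567\\ \hline
N^3&0.1245&0.3368&0.5994&0.7941&0.9042\\
M^3&0.1250&0.3393&0.6034&0.8044&0.9127
\end{array}
\]
The ratios $r_j$ decrease with $L$, and $N(j)<M(j)$ for $j\le4$. Hence, for some $t<1/2$, the three counts can be lowered to independent variables equal to 0 with probability $t$ and to $L$ with probability $(1-t)\mu_L$. Dummy columns are used if fewer than three neighbors are uncolored.

Color a neighbor white if its lowered count is zero. Otherwise color it black and keep that many of the heights found. To start, condition on five consecutive vacancies over the origin and choose its $L$ with law $\mu$. By induction, given the colors so far, the numbers $L_v$ of the untreated black sites are independent with law $\mu$. Lemma 2 applies, and the vacancies percolate. All the inequalities are strict and persist at a slightly smaller $p$, so $x_{\rm Li}<0.364$.

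Next we prove that $x_{\rm Li}>0.22$, by showing that the mean cluster size is finite. Give each site an independent uniform mark. Among the shortest vacancy paths from the origin to a given site, choose one that maximizes the sum of the times of its vertical steps and, subject to this, minimizes the sum of its marks. This path is {\it chordless}: only consecutive sites on it are adjacent.

Cut the path into moves $(m,\theta)$. A move consists of $m\ge0$ vertical steps along a unit vector $z$, followed by a horizontal step at angle $\theta$ to the preceding horizontal step $u\to v$. Call the two common neighbors of $u$ and $v$ {\it pivots}. The moves $(0,\pm60^\circ)$ and $(1,\pm120^\circ)$ are {\it flat} and {\it raised turns} about the pivot on that side. After a flat turn the new step inherits the same pivot on that side. After a raised turn it inherits the pivot $u+z$.

The absence of chords excludes $(1,180^\circ)$, and $(0,\theta)$ with $|\theta|>60^\circ$. It forbids the sense $-z$ immediately after a move with $m\ge1$. It also forbids $-z$ after a raised turn followed by flat turns to the same side, since these circle $u+z$ and a step along $-z$ would reach a neighbor of $u$. The remaining moves will be called {\it listed}.

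The choice of path imposes the following tests on a move ending at $y$.

(i) If $m\ge1$, then $y-z$ is not vacant, since otherwise the last two steps could be exchanged. This site is the pivot for a raised turn, and is $u+z$ for $(2,180^\circ)$.

(ii) For a raised turn, $u+z$ is not vacant, since it would give a shortcut.

(iii) For a flat turn, the pivot is not a vacancy with a smaller mark than $v$. This has probability $\kappa=1-p/2$. The pivot of two consecutive turns is not vacant at all, since it would give a shortcut.

Attach $u+z$ and the noninherited pivots to $u$. In the other cases of (i), attach $y-z$ to the path site two steps before $y$. Call a site {\it stale} if it equals or adjoins a path site earlier than the one to which it is attached. Tested sites that are not stale are distinct and lie off the path. We weight a path by $p$ for each step, times the probability ($\kappa$ or $q$) that each such site passes its tests. This weight bounds the probability that the path is an initial segment of a chosen path.

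After a move the path is in one of five states:

$A$: the move was $(0,0^\circ)$;

$B$: it was a flat turn whose pivot has contributed $\kappa$ and can still contribute $q/\kappa$;

$C$: it was a flat turn whose pivot can contribute nothing more, and $E$ does not apply;

$D$: it had $m\ge1$ and was not a turn;

$E$: it ended a raised turn followed by zero or more flat turns to the same side.

\noindent
In each vertical sense, the moves leading to $D$ have total weight $p\zeta$ with $\zeta=3pq+6p^2$. Set $p=0.22$, $\alpha=0.05$ and $\delta=0.0171$, and give the states the values
\[
(A,B,C,D,E)=(1,\ 1.0095,\ 1.0455,\ 0.8189,\ 0.8002).
\]
Summing over the listed moves from each state, with terms in $\delta$ explained below, we find
\begin{equation}
\begin{aligned}
p\,[A+2\kappa B+2\zeta D+4pq^2E]&<0.99971<A,\\
p\,[A+\kappa B+(q/\kappa)C+2\zeta D+2pq^2(1+1/\kappa)E]&<1.00946<B,\\
p\,[A+\kappa B+C+2\zeta D+2pq(1+q)E]&<1.04535<C,\\
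p\,[A+2\kappa B+3\delta+\zeta D+2pq^2E]&<0.81881<D,\\
p\,[A+\kappa B+E+2\delta+\zeta D+pq(1+q)E]&<0.80007<E.
\end{aligned}
\label{five}
\end{equation}
We also have
\begin{equation}
p(C-\kappa B)+2p^3E<\alpha,\qquad p^3(1+q)E+p^4D<\delta .
\label{corr}
\end{equation}

Let $\eta>0$ be smaller than all the margins in (\ref{five}). For a chordless path whose last step is $u\to v$, let $n_1$ count the stale noninherited pivots, and let $n_2$ count the stale sites $u+z$ with $z$ an allowed sense. We claim that $\eta$ times the total weight of its chordless continuations by at most $n$ moves is at most the value of its state plus $\alpha n_1+\delta n_2$.

The proof is by induction on $n$. The empty continuation contributes $\eta$. Apply the induction hypothesis after the first move. The result is the corresponding left side of (\ref{five}), modified by stale sites in four ways.

(a) A stale pivot of $u\to v$, or a stale $u+z$, loses its factor. By (\ref{corr}), this adds at most $\alpha$ or $\delta$ respectively, also when several are stale together.

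(b) From states $D$ and $E$ there are respectively three and two flat moves after which the sense $-z$ is allowed again, with $v-z$ stale. This gives the terms $3\delta$ and $2\delta$ in (\ref{five}).

(c) The endpoint of a listed move $(m,\theta)$ may be stale as a neighbor of $v+mz$. It is a pivot for at most two moves with the same $m$, and is tested under (i) by at most two moves $(m+1,\theta)$. This adds at most $(2\alpha+2p^2D)p^{m+1}<0.18\,p^{m+1}$. But the move itself has a chord and drops out, which removes at least $q^2Ep^{m+1}>0.48\,p^{m+1}$.

(d) In an allowed sense, the first stale site of the column may be $v+(m+1)z$. This adds at most $6\delta p^{m+1}<0.11\,p^{m+1}$. But all longer moves in that sense drop out. At least five have $m+1$ vertical steps, and they remove more than $0.52\,p^{m+1}$.

Every other site attached to $v$ or to its column that enters the bound is of type (c) or (d), and these cases only decrease the sum. This proves the claim. The first move from the origin and a final vertical run contribute convergent geometric sums, so the mean cluster size is finite. The inequalities persist at a slightly larger $p$, whence $x_{\rm Li}>0.22$.

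We now pass to the hydrogen bonds and prove that $x_{\rm H}>0.28$. A chordless path of protons $v_0,v_1,\dots$ gives a nonreversing walk on the Laves graph. At each step of this walk the new label is either the same as three steps earlier (letter S) or not (letter N). Each further proton thus adds one of four symbols,
\[
O={\rm SS},\qquad P={\rm SN},\qquad Q={\rm NS},\qquad R={\rm NN}.
\]
The label sequence $0\,1\,2\,0\,3\,1\,0\,2\,1\,3\,0$ is closed, and stays closed under any permutation of the labels. Its cyclic word is $({\rm SNNSN})^2$, or $PPQQR$ in symbols. It describes a ring of five protons.

It follows that the triples $PPQ$, $PQQ$, $QQR$, $QRP$ and $RPP$ create chords. Call $v_i,\dots,v_{i+3}$ a {\it window} if its two symbols are $PP$, $PQ$, $QQ$, $QR$ or $RP$. The fifth proton $w$ of the ring, the {\it witness}, adjoins both $v_i$ and $v_{i+3}$. It must be absent if the path is shortest. We therefore weight a path by $p$ for each step and $q$ for each distinct witness.

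Suppose a later window $v_j,\dots,v_{j+3}$ has the same witness $w$. The cases $j=i+1$ and $j=i+2$ would give a cycle of fewer than ten edges, so $j\ge i+3$. The protons $v_j$ and $v_{j+3}$ use two different iodates of $w$. As there are no chords, neither uses the iodate shared with $v_i$, and $v_{j+3}$ does not use the one shared with $v_{i+3}$. Hence $v_j$ uses the latter, and $j=i+3$ or $j=i+4$. In particular no witness serves three windows.

Once $w$ and $v_j$ are given, the second ring is fixed by one of five rotations of the word. If $j=i+3$, the iodate by which the path leaves $v_j$ is also determined, which leaves at most three rotations. Thus $w$ can be reused by at most three continuations of three steps and five of four steps. At $p=0.28$,
\[
(1-q)(3p^3+5p^4)<\epsilon:=0.03 .
\]

Let the state of a path be its last two symbols if they form a window, and its last symbol otherwise. Assign the values $V$ below. The last column is $p$ times the sum over successors, where a successor contributes $q(V+\epsilon)$ if it is a window and $V$ otherwise.
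\[
\begin{array}{c|c|l|c}
\text{state}&V&\text{successors}&\text{sum}\\ \hline
O&1&O,P,Q,R&0.9968\\
P&0.83&O,PP,PQ,R&0.8211\\
Q&0.82&O,P,QQ,QR&0.8108\\
R&0.91&O,RP,Q,R&0.9075\\
PP&0.68&O,PP,R&0.6779\\
PQ&0.68&O,P,QR&0.6737\\
QQ&0.65&O,P,QQ&0.6495\\
QR&0.77&O,Q,R&0.7644\\
RP&0.68&O,PQ,R&0.6779
\end{array}
\]
Every sum is smaller than $V$. Take $\eta>0$ below all the margins. We claim that $\eta$ times the weight of all chordless continuations by at most $n$ steps is at most $V$, where only windows completed during the continuation are counted.

This follows by induction from the table, once the reuse of the witness of the first step is accounted for. For a continuation that reuses it, write the factor of the second use as $1=q+(1-q)$. The first term is included in the value of the successor. The second contributes at most $\epsilon$, by the count above and the induction hypothesis with $V\le1$. The mean cluster size is therefore finite at $p=0.28$ and slightly above, so $x_{\rm H}>0.28$.

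It remains to prove that $x_{\rm H}<1/2$. The vertices with labels 1, 2, 3 form helices of period $(2,2,2)$. Group the vertices with label 0 into {\it axes}, the classes modulo this period. Since $t_1+t_2+t_3=-(2,2,2)$, the axes form a triangular lattice. The helix through $d_{01}$ is linked to the axes through $0$, $t_1$ and $-t_3$, which form an elementary triangle, and the other helices are its translates. The helices thus form a copy of $\mathbb T$. The six neighbors of a helix fall into three consecutive pairs, one pair on each of its axes.

We run the growth process on these helices. Number the vertices of a helix consecutively, with protons at even $n$, so that vertex $n$ is linked to axis $n\bmod3$ and the helix was entered from axis 0. Reversing $n$ if needed, two forward neighbors lie on axis 1 and the third lies on axis 2.

A reached proton of the helix being treated is linked to an iodate on an axis. This offers one {\it trial} proton, with an index $6m$, in each uncolored helix on that axis. A reached iodate is linked to a proton on an axis. If that proton is present, it offers a pair of trials $\{6m+2,6m+4\}$ in each such helix. Different reached vertices offer disjoint trials. Color a helix black if some trial proton is present. Its reached vertices are those joined along the helix to a present trial proton. The first helix has a single trial, conditioned to be present.

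An axis with an uncolored helix has not been inspected before. Moreover, given its trial set $J$ and the past, an untreated black helix is conditioned only on having a proton present in $J$.

Given the reached vertices, the probability that $k$ specified helices on one axis all turn white is a product over the reached vertices linked to that axis. Each proton gives $q^k$ and each iodate gives $q+pq^{2k}$. Let $f_2$ be this product for two helices on axis 1. Let $f_3$ be $f_2$ times the product for one helix on axis 2. At $p=1/2$ the proton and iodate factors are $1/4$ and $17/32$ on axis 1, and $1/2$ and $5/8$ on axis 2.

It suffices to show, for every nonempty $J$, that
\begin{equation}
\langle f_k\mid\text{black}\rangle\le t^k,\qquad k=2,3 .
\label{goal}
\end{equation}
Indeed, the reflection $n\to-n$ then gives the bound for $k=2$ on axis 2 as well. The product for one helix is at most the square root of that for two, so the Cauchy--Schwarz inequality gives the other conditions of Lemma 2. Since $f_k=1$ when no trial proton is present, (\ref{goal}) is equivalent to
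\begin{equation}
\langle f_k\rangle\le t^k+(1-t^k)q^{|J|}.
\label{goal2}
\end{equation}

Divide the helix into cells $6m-2\le n\le6m+2$, each with three protons $\ell,c,r$ in this order. A single trial is a center $c$. A pair of trials is the $r$ of one cell with the $\ell$ of the next. Keeping only vertices reached within their own cell increases $f_k$ and makes the cells independent. At $p=1/2$ the cell averages, rounded upward, are
\[
\begin{array}{c|cccccc}
\text{trials}&\ell&c&r&\ell,c&c,r&\ell,r\\ \hline
f_2&0.5958&0.6661&0.7159&0.4786&0.5489&0.4639\\
f_3&0.5547&0.5779&0.5924&0.3669&0.3943&0.3443
\end{array}
\]
For example, the entry for $f_3$ and $c$ is $\frac12+\frac12\cdot\frac{17}{32}\cdot\frac58\cdot\frac58\cdot\frac34$.

Two cases need vertices outside the cells. For $J=\{0\}$, put $W=\frac12+\frac18(\frac12+\frac{17}{64}\cdot\frac{13}{16})$. Using the protons from $-8$ to $10$ for $f_2$, and from $-4$ to $4$ for $f_3$, we obtain
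\begin{align*}
\langle f_2\mid\text{black}\rangle&\le\tfrac{17}{32}\,W\,\tfrac{1+W}2<0.249,\\
\langle f_3\mid\text{black}\rangle&\le\tfrac{17}{32}\cdot\tfrac58\,
\big(\tfrac12+\tfrac18\cdot\tfrac{81}{128}\big)\big(\tfrac12+\tfrac14\cdot\tfrac{37}{64}\big)<0.124 .
\end{align*}
When $J$ consists of two centers, we extend the upper cell by one proton. This lowers its average for $f_2$ to $\frac12+\frac12\cdot\frac{17}{32}\cdot\frac58\cdot\frac{13}{16}<0.635$.

Let $J$ consist of $i$ centers and $j$ pairs. Multiplying the cell averages and taking the worst arrangement gives the following upper bounds. The required values for the first six columns are those of (\ref{goal2}) at $p=t=1/2$, rounded downward.
\[
\begin{array}{c|cccccc|ccc}
(i,j)&(1,0)&(2,0)&(0,1)&(3,0)&(1,1)&(2,1)&(4,0)&(3,1)&(0,2)\\ \hline
\langle f_2\rangle&0.6245&0.424&0.427&0.296&0.3427&0.263&0.197&0.176&0.198\\
\text{required}&0.6250&0.437&0.437&0.343&0.3437&0.296&0.250&0.250&0.250\\ \hline
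\langle f_3\rangle&0.5620&0.335&0.329&0.194&0.219&0.145&0.112&0.084&0.114\\
\text{required}&0.5625&0.343&0.343&0.234&0.234&0.179&0.125&0.125&0.125
\end{array}
\]
In the last three columns $\langle f_k\rangle$ is below $t^k$ itself. Every other $J$ contains a set of one of these three kinds, and enlarging $J$ decreases $f_k$. Thus finitely many strict inequalities cover all trial sets. They persist for $p$ and $t$ slightly below $1/2$, and Lemma 2 gives $x_{\rm H}<1/2$. This completes the proof of (\ref{main}).

The theorem has two consequences for the mixed crystal. First, the vacancy threshold lies in the observed range, to the two digits with which that range is quoted. It cannot equal the lower limit $0.22$ of Ref.~\cite{Ricci}, although it is compatible with the value $0.27$ also quoted in Ref.~\cite{MPP}. Second, the hydrogen bonds cannot percolate until $x$ exceeds both of these values.

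The intervals in (\ref{main}) are much wider than Monte Carlo error bars, and they overlap. The inequality $x_{\rm Li}<x_{\rm H}$ is therefore not proved here. If one accepts the numerical value of $x_{\rm Li}$ from Ref.~\cite{Schrenk}, the bound $x_{\rm H}>0.28$ gives a solid-solution range wider than $0.017$, without any simulation of the hydrogen bonds.

Finally, the simple hexagonal lattice is the quotient of $\mathbb Z^4$ by the translation $(1,1,0,-1)$, and passing to a quotient cannot lower the site threshold \cite{BS}. The site threshold of $\mathbb Z^4$ is thus also below $0.364$, which improves the bound $0.4344$ of Ref.~\cite{GPS}.

\end{document}
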